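\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\OT}{\mathrm{OT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\YC}{\mathcal{Y}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\konvD}{\xrightarrow{\;\mathcal{D}\;}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

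\title{A Short Proof of the Distributional Limits for\\ Empirical Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Hundrieser, Klatt, Staudt and Munk for the empirical optimal transport (OT) cost, whose limit is the supremum of a Gaussian process over all Kantorovich potentials. The proof covers the one-sample and two-sample statements at once. It applies to every bounded continuous cost on Polish spaces for which the dual function class is Donsker, so the compactness and equicontinuity hypotheses of the original theorem can be dropped.

The argument rests on one observation. If a sequence of dual functions has summable duality gaps, then its pointwise \emph{lower limit} and the pointwise \emph{upper limit} of its conjugates form an optimal pair. This replaces the Arzel\`a--Ascoli argument of the original proof. A monotonicity bound replaces Hadamard differentiability and the functional delta method.
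\end{abstract}

\noindent\textbf{\textit{Keywords:}} Central limit theorem, optimal transport, Kantorovich potential, Donsker class, complementary slackness

\medskip
\noindent\textbf{\textit{MSC 2020 subject classification:}} Primary: 60F05, 62E20; Secondary: 49Q22, 60G15

\section{Introduction}

When an optimal transport (OT) cost is computed from data, tests and confidence intervals depend on how it fluctuates around its population value. This note concerns a general theorem that describes these fluctuations, and shows that it follows from duality in a few steps.

Let $\mu$ and $\nu$ be Borel probability measures on Polish spaces $\XC$ and $\YC$. Our standing assumption is the following.
\begin{itemize}
\item[\textbf{(C)}] The function $c\colon\XC\times\YC\to[0,\infty)$ is bounded and continuous.
\end{itemize}
With $\Pi(\mu,\nu)$ the set of couplings of $\mu$ and $\nu$, the OT cost and its dual representation are
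\begin{equation}\label{eq:dual}
\OT_c(\mu,\nu):=\min_{\pi\in\Pi(\mu,\nu)}\int c\dif\pi=\sup_{f\in\FC_c}\big(\mu(f)+\nu(f^c)\big).
\end{equation}
Here the \emph{$c$-conjugates} of bounded functions $f$ on $\XC$ and $g$ on $\YC$ are $f^c(y)=\inf_x(c(x,y)-f(x))$ and $g^c(x)=\inf_y(c(x,y)-g(y))$, and
\[
\FC_c:=\big\{g^c \mid g\colon\YC\to[-\norm{c}_\infty,0]\big\},\qquad \FC_c^c:=\{f^c\mid f\in\FC_c\}.
\]
Minimizers in \eqref{eq:dual} are called \emph{OT plans}. Maximizers are called \emph{Kantorovich potentials}, and they form the set $S_c(\mu,\nu)\subseteq\FC_c$.

Beyond the real line, central limit theorems (CLTs) for the OT cost have mainly been obtained along two routes; see \citet{survey} for a survey. One uses the Efron--Stein inequality \citep{dBL19,dBGL24}. It works in any dimension, but relies on unique potentials and centers the cost at its expectation. The other differentiates \eqref{eq:dual} with respect to the measures. It was developed for finite and countable spaces by \citet{SM18} and \citet{TSM19}, and brought to general form by \citet[Theorem 2.2]{HKSM}.\footnote{Statements and numbering refer to the arXiv version of February 2022. The later journal version also admits unbounded costs, which are not considered here.} For the empirical measure $\hat\mu_n$ of an i.i.d.\ sample from $\mu$, their theorem states that
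\begin{equation}\label{eq:intro}
\sqrt n\big(\OT_c(\hat\mu_n,\nu)-\OT_c(\mu,\nu)\big)\konvD\sup_{f\in S_c(\mu,\nu)}\GG_\mu(f),
\end{equation}
where $\GG_\mu$ is the Gaussian limit of the empirical process. There are companion statements when $\nu$ or both measures are sampled. The hypotheses are \textbf{(C)}, the $\mu$-Donsker property of $\FC_c$, and one of two further conditions.
\begin{itemize}
\item[\textbf{(S1)}] Both spaces are locally compact, and both families $\{c(\cdot,y)\}_{y\in\YC}$ and $\{c(x,\cdot)\}_{x\in\XC}$ are equicontinuous.
\item[\textbf{(S2)}] The family $\{c(\cdot,y)\}_{y\in\YC}$ is equicontinuous, and $\XC$ is compact.
\end{itemize}

The difficulty in \eqref{eq:intro} is the index set of the supremum. General results on optimal values give a limit, as $\varepsilon\searrow0$, of suprema over \emph{$\varepsilon$-optimal} functions \citep{Roe04,CCR20,NWG26}. To reach exact optimizers, \citet{HKSM} use \textbf{(S1)} or \textbf{(S2)} to extract locally uniform limits of nearly optimal functions. They identify these limits with potentials at every point of the supports, and show that all elements of certain tangent cones respect this convergence. They then place the Gaussian limit in these cones and apply a functional delta method.

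We prove the full theorem without these steps, and without \textbf{(S1)} or \textbf{(S2)} (Theorem~\ref{thm:main}). The Gaussian process sees a function only up to null sets and additive constants, so almost everywhere convergence is enough. Every sequence in a bounded Donsker class has a subsequence that converges in this sense. What is left is to recognize the limit as a Kantorovich potential, although in the one-sample case nothing is assumed about the conjugate class. Lemma~\ref{lem:key} does this by pairing $\liminf f_k$ with $\limsup f_k^c$. This pair satisfies the dual constraint at every point, whether or not either sequence converges.

Several ingredients are due to others. Total boundedness of a Donsker class and continuity of the Gaussian paths were used for suprema by \citet[Section 6]{CCR20}, whose limit is indexed by maximizers in an abstract completion. For OT, \citet[Appendix B]{OR23} differentiates along $L^2$-continuous directions under additional hypotheses on the dual classes. Direct bounds on a perturbed supremum go back at least to \citet{Rag73}, and the functional $\Phi_r$ below is the difference quotient studied by \citet{Roe04} and \citet{CCR20}. Pointwise limits of dual sequences, and the vanishing of their slack under an OT plan, are familiar from work on dual attainment \citep{Kel84,BLS12}; see also \citet{NW22} for almost everywhere limits of entropic potentials. Our contribution is the form these last ideas take in Lemma~\ref{lem:key}, and the resulting proof of \eqref{eq:intro}.

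Section~\ref{sec:clt} contains the proof. Section~\ref{sec:normal} reads off the normal and degenerate cases, and Section~\ref{sec:example} gives an example outside \textbf{(S1)} and \textbf{(S2)}. The textbook properties of Donsker classes that we use are reproved in the Appendix. No result of \citet{HKSM} is used.

\paragraph*{Notation}
We write $\mu(f)=\int f\dif\mu$ and $(u\oplus v)(x,y)=u(x)+v(y)$. The space $\ell^\infty(\HC)$ of bounded real functions on a set $\HC$ carries the supremum norm $\norm{\cdot}$. Weak convergence $\konvD$ is understood as in \citet{vdVW}, and $\PP^*$ and $\PP_*$ are outer and inner probability.

\section{Central Limit Theorems for Bounded Continuous Costs}\label{sec:clt}

From OT theory we need only the basic duality theorem \citep[Theorem 5.10(i)]{Vil09}: under \textbf{(C)} an OT plan exists, and its cost is the supremum of $\mu(u)+\nu(v)$ over bounded continuous $u,v$ with $u\oplus v\le c$.

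The functions in $\FC_c$ and $\FC_c^c$ are bounded in absolute value by $2\norm{c}_\infty$. They are infima of continuous functions and hence Borel measurable. We also recall the usual double conjugation \citep[cf.][Remark 1.13]{Vil03}. For bounded $u,v$ with $u\oplus v\le c$,
\begin{equation}\label{eq:dominate}
\text{there are $h\in\FC_c$ and $a\in\R$ with}\quad u+a\le h\quad\text{and}\quad v-a\le h^c.
\end{equation}
Indeed, for $a:=\norm{c}_\infty-\sup u$ the function $g:=(u+a)^c$ takes values in $[-\norm{c}_\infty,0]$, and $h:=g^c$ satisfies $h\ge u+a$ and $h^c\ge g\ge v-a$. As $f\oplus f^c\le c$ for every $f\in\FC_c$, this also gives the form \eqref{eq:dual} of duality, for any pair of probability measures.

\subsection{Main Result}

\begin{definition}
Let $\hat P_n$ be the empirical measure of an i.i.d.\ sample from a probability measure $P$. A uniformly bounded class $\HC$ of measurable functions is \emph{$P$-Donsker} if $\sqrt n(\hat P_n-P)\konvD\GG_P$ in $\ell^\infty(\HC)$ for a tight Borel random element $\GG_P$.
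\end{definition}

By the multivariate CLT, $\GG_P$ is centered Gaussian with covariance $P(h_1h_2)-P(h_1)P(h_2)$.

\begin{theorem}\label{thm:main}
Let $\XC$ and $\YC$ be Polish spaces and assume \textup{\textbf{(C)}}. Let $\hat\mu_n$ and $\hat\nu_m$ be the empirical measures of independent i.i.d.\ samples of sizes $n$ and $m$ from $\mu$ and $\nu$.
\begin{enumerate}
\item[$(i)$] (Sampling $\mu$) If $\FC_c$ is $\mu$-Donsker, then, as $n\to\infty$,
\[
\sqrt n\big(\OT_c(\hat\mu_n,\nu)-\OT_c(\mu,\nu)\big)\konvD\sup_{f\in S_c(\mu,\nu)}\GG_\mu(f).
\]
\item[$(ii)$] (Sampling $\nu$) If $\FC_c^c$ is $\nu$-Donsker, then, as $m\to\infty$,
\[
\sqrt m\big(\OT_c(\mu,\hat\nu_m)-\OT_c(\mu,\nu)\big)\konvD\sup_{f\in S_c(\mu,\nu)}\GG_\nu(f^c).
\]
\item[$(iii)$] (Sampling both) If both Donsker conditions hold and $n,m\to\infty$ with $m/(n+m)\to\delta\in(0,1)$, then, with $\GG_\mu$ and $\GG_\nu$ independent,
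\[
\sqrt{\tfrac{nm}{n+m}}\big(\OT_c(\hat\mu_n,\hat\nu_m)-\OT_c(\mu,\nu)\big)\konvD\sup_{f\in S_c(\mu,\nu)}\Big(\sqrt\delta\,\GG_\mu(f)+\sqrt{1-\delta}\,\GG_\nu(f^c)\Big).
\]
\end{enumerate}
\end{theorem}

For the proof, define the \emph{duality gap} of $f\in\FC_c$ by
\[
\Delta(f):=\OT_c(\mu,\nu)-\mu(f)-\nu(f^c)\ge0.
\]
Its zero set is $S_c(\mu,\nu)$, which is non-empty (see Lemma~\ref{lem:key}). For $z\in\ell^\infty(\FC_c)$ and $r>0$ put
\[
\Phi_r(z):=\sup_{f\in\FC_c}\big(z(f)-r\Delta(f)\big),\qquad \Phi_\infty(z):=\sup_{f\in S_c(\mu,\nu)}z(f).
\]
These functionals are $1$-Lipschitz in $z$ and non-increasing in $r\in(0,\infty]$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Index the sequence of sample sizes by $N$, and use the following notation in the three cases:
\begin{equation}\label{eq:cases}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & (\mu_N,\nu_N) & r_N & Z(f)\\ \hline
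(i) & (\hat\mu_n,\nu) & \sqrt n & \GG_\mu(f)\\
(ii) & (\mu,\hat\nu_m) & \sqrt m & \GG_\nu(f^c)\\
(iii) & (\hat\mu_n,\hat\nu_m) & \sqrt{nm/(n+m)} & \sqrt\delta\,\GG_\mu(f)+\sqrt{1-\delta}\,\GG_\nu(f^c)
\end{array}
\end{equation}
Let $Z_N(f):=r_N(\mu_N-\mu)(f)+r_N(\nu_N-\nu)(f^c)$. The Donsker conditions and the continuous mapping theorem give $Z_N\konvD Z$ in $\ell^\infty(\FC_c)$. In case $(iii)$ this uses that independent sequences with tight weak limits converge jointly \citep[Example 1.4.6]{vdVW}.

By \eqref{eq:dual}, the statistic $T_N:=r_N(\OT_c(\mu_N,\nu_N)-\OT_c(\mu,\nu))$ equals $\Phi_{r_N}(Z_N)$. Since $r_N\to\infty$, for each fixed $r<\infty$ and all large $N$ we have
\[
\Phi_\infty(Z_N)\le T_N\le\Phi_r(Z_N).
\]
The portmanteau theorem \citep[Theorem 1.3.4]{vdVW}, applied to the open set $\{\Phi_r<t\}$ and the closed set $\{\Phi_\infty\le t\}$, yields for every $t\in\R$
\[
\PP\big(\Phi_r(Z)<t\big)\le\liminf_{N}\PP_*(T_N\le t)\le\limsup_{N}\PP^*(T_N\le t)\le\PP\big(\Phi_\infty(Z)\le t\big).
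\]
By Proposition~\ref{prop:limit} below, $\Phi_r(Z)\searrow\Phi_\infty(Z)$ almost surely as $r\to\infty$. The left-hand side therefore increases to $\PP(\Phi_\infty(Z)<t)$. Thus the distribution functions converge at every continuity point of the limit, and $T_N\konvD\Phi_\infty(Z)$.
\end{proof}

\subsection{From Nearly Optimal Functions to Kantorovich Potentials}

Proposition~\ref{prop:limit} combines one fact about transport with one about Donsker classes.

\begin{lemma}[Lower and upper limits are optimal]\label{lem:key}
Assume \textup{\textbf{(C)}}, and let $f_k\in\FC_c$ satisfy $\sum_k\Delta(f_k)<\infty$. Then there are $h\in S_c(\mu,\nu)$ and $a\in\R$ such that
\[
h=\liminf_k f_k+a\quad\text{$\mu$-a.e.},\qquad h^c=\limsup_k f_k^c-a\quad\text{$\nu$-a.e.}
\]
Such a sequence exists by \eqref{eq:dual}, so $S_c(\mu,\nu)\ne\emptyset$.
\end{lemma}

\begin{proof}
Put $u:=\liminf_kf_k$ and $v:=\limsup_kf_k^c$. As for any two bounded real sequences, at every point of $\XC\times\YC$ we have
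\begin{equation}\label{eq:squeeze}
\liminf_k\,(f_k\oplus f_k^c)\;\le\;u\oplus v\;\le\;\limsup_k\,(f_k\oplus f_k^c).
\end{equation}
In particular $u\oplus v\le c$ everywhere, so we may take $h$ and $a$ from \eqref{eq:dominate}.

Let $\pi$ be an OT plan. The functions $c-f_k\oplus f_k^c$ are non-negative and have $\pi$-integrals $\Delta(f_k)$. Their sum is therefore integrable, so they tend to zero $\pi$-a.e. By \eqref{eq:squeeze} and \eqref{eq:dominate},
\[
c=(u+a)\oplus(v-a)\le h\oplus h^c\le c\qquad\text{$\pi$-a.e.}
\]
Hence $\Delta(h)=0$, and both inequalities in \eqref{eq:dominate} are equalities $\pi$-a.e. The claim follows because $\pi$ has marginals $\mu$ and $\nu$.
\end{proof}

The second fact is a sequential form of the statement that a Donsker class is totally bounded, and its Gaussian process has continuous paths, in the standard deviation semimetric \citep[Example 1.5.10]{vdVW}. The Appendix contains a direct proof.

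\begin{lemma}[Donsker classes]\label{lem:donsker}
Let $\HC$ be a uniformly bounded $P$-Donsker class.
\begin{enumerate}
\item[$(a)$] Every sequence in $\HC$ has a $P$-a.e.\ convergent subsequence.
\item[$(b)$] Almost every path $w$ of $\GG_P$ has the following property: whenever $h_k,h\in\HC$ and $h_k-h$ converges $P$-a.e.\ to a constant, $w(h_k)\to w(h)$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:limit}
In each case of Theorem~\ref{thm:main}, the process $Z$ in \eqref{eq:cases} satisfies $\Phi_r(Z)\searrow\Phi_\infty(Z)$ almost surely as $r\to\infty$.
\end{proposition}

\begin{proof}
Fix a realization $z$ of $Z$ for which the paths of $\GG_\mu$ or $\GG_\nu$ that enter it have the property in Lemma~\ref{lem:donsker}$(b)$. Let $L:=\lim_{r\to\infty}\Phi_r(z)$, so that $L\ge\Phi_\infty(z)\ge-\norm{z}$. Since $\Phi_{k^2}(z)\ge L$, there are $f_k\in\FC_c$ with
\[
z(f_k)-k^2\Delta(f_k)\ge L-1/k.
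\]
It follows that $\Delta(f_k)\le(2\norm{z}+1)/k^2$, which is summable, and that $\liminf_kz(f_k)\ge L$.

By Lemma~\ref{lem:donsker}$(a)$, pass to a subsequence along which $f_k$ converges $\mu$-a.e.\ if $\mu$ is sampled, and $f_k^c$ converges $\nu$-a.e.\ if $\nu$ is sampled. Apply Lemma~\ref{lem:key} to this subsequence to obtain $h\in S_c(\mu,\nu)$ and $a\in\R$. Then $f_k-h\to-a$ $\mu$-a.e.\ if $\mu$ is sampled, and $f_k^c-h^c\to a$ $\nu$-a.e.\ if $\nu$ is sampled. Lemma~\ref{lem:donsker}$(b)$ gives $z(f_k)\to z(h)$, and so $L\le z(h)\le\Phi_\infty(z)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}[Relation to the original statement]
Theorem~\ref{thm:main} is Theorem 2.2 of \citet{HKSM} with \textbf{(S1)} and \textbf{(S2)} deleted. Under \textbf{(C)} alone, their Remark 2.3 expresses the limit through $\varepsilon$-optimal functions, and we see that exact potentials give the same law. Their intermediate Theorem 2.5, on Hadamard differentiability along the whole tangent cone, is neither needed nor reproved here.
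\end{remark}

\section{Normal and Degenerate Limits}\label{sec:normal}

The descriptions of the limit law in \citet[Theorems 3.2 and 4.2]{HKSM} also hold without \textbf{(S1)} and \textbf{(S2)}. Write $\sigma^2(f)$ for the variance of $Z(f)$. In the three cases it equals $\Var_\mu(f)$, $\Var_\nu(f^c)$ and $\delta\Var_\mu(f)+(1-\delta)\Var_\nu(f^c)$, respectively.

\begin{corollary}
Consider any of the three cases of Theorem~\ref{thm:main}.
\begin{enumerate}
\item[$(a)$] If any two elements of $S_c(\mu,\nu)$ differ $\mu$-a.e.\ by a constant, then the limit law is $\mathcal N(0,\sigma^2(f))$ for any $f\in S_c(\mu,\nu)$.
\item[$(b)$] The limit law is a Dirac measure if and only if $\sigma^2(f)=0$ for all $f\in S_c(\mu,\nu)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every potential satisfies $f\oplus f^c=c$ almost everywhere under an OT plan. So in $(a)$ the conjugates also differ $\nu$-a.e.\ by constants. Lemma~\ref{lem:donsker}$(b)$, applied to constant sequences, shows that almost every path of $Z$ is constant on $S_c(\mu,\nu)$. The limit is therefore $Z(f)$.

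If $\sigma^2$ vanishes on $S_c(\mu,\nu)$, then all potentials are a.e.\ constant on each sampled side, and the same argument gives the limit $Z(f)=0$. Otherwise the limit dominates a non-degenerate normal variable and cannot be constant.
\end{proof}

\section{Example}\label{sec:example}

Let $\XC=\N$ be discrete, let $\YC$ be any Polish space, and let $c$ satisfy \textbf{(C)}. Suppose that $\mu$ obeys the Borisov--Dudley--Durst condition $\sum_k\sqrt{\mu(\{k\})}<\infty$. The multivariate CLT and the tail bound
\[
\mathbb E\sum_{k>K}\sqrt n\,\big|\hat\mu_n(\{k\})-\mu(\{k\})\big|\le\sum_{k>K}\sqrt{\mu(\{k\})}
\]
show that $\sqrt n(\hat\mu_n-\mu)$ converges weakly in $\ell^1(\N)$. Integration maps $\ell^1(\N)$ continuously into $\ell^\infty(\FC_c)$, so $\FC_c$ is $\mu$-Donsker. Hence \eqref{eq:intro} holds for every $\nu$.

For instance, $\nu$ may be a Gaussian measure on an infinite-dimensional separable Hilbert space $\YC$, with $c(k,y)=\min(\norm{y-y_k}^2,1)$ for given points $y_k\in\YC$. Here $\XC$ is not compact and $\YC$ is not locally compact, so both \textbf{(S1)} and \textbf{(S2)} fail.

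\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:donsker}]
Let $E\subseteq\ell^\infty(\HC)$ be the support of the law of $\GG_P$. By tightness, $E$ is separable and has probability one. The evaluations $w\mapsto w(h)$ are $1$-Lipschitz and bounded by $\norm{w}$. A diagonal argument over a countable dense subset of $E$ therefore shows that every sequence $(h_k)$ in $\HC$ has a subsequence along which
\begin{equation}\label{eq:Lambda}
\Lambda(w):=\lim_kw(h_k)\quad\text{exists for all }w\in E.
\end{equation}
The limit $\Lambda$ is again $1$-Lipschitz.

$(a)$ Along such a subsequence, $\GG_P(h_k)-\GG_P(h_l)\to0$ almost surely as $k,l\to\infty$. These variables are centered normal, so their variances $\Var_P(h_k-h_l)$ tend to zero. Pass to a further subsequence along which the bounded numbers $P(h_k)$ converge. Then $(h_k)$ is Cauchy in $L^2(P)$, and thus has a $P$-a.e.\ convergent subsequence.

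$(b)$ We show that every $w\in E$ has the stated property. If $h_k-h$ converges $P$-a.e.\ to a constant, then $\Var_P(h_k-h)\to0$ by bounded convergence, so $\GG_P(h_k)\to\GG_P(h)$ in probability. Every subsequence of $(h_k)$ has a further subsequence satisfying \eqref{eq:Lambda}, and for it $\Lambda(\GG_P)=\GG_P(h)$ almost surely. Continuous functions that agree almost surely agree on the support, so $\Lambda(w)=w(h)$ for all $w\in E$. Since the first subsequence was arbitrary, $w(h_k)\to w(h)$ for all $w\in E$.
\end{proof}

\end{document}
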